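\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\wn}{Wind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\V{\mathcal V}
\def\D{\mathcal D}
\def\F{\mathscr F}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ac{\mathrm{ac}}
\def\pp{\mathrm p}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Explicit formula for Schr\"odinger wave operators and Levinson's theorem for slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
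We study Schr\"odinger operators on $\R^d$, $d\geq3$, and on the half-line, with potentials behaving at infinity like $g(x/|x|)|x|^{-\mu}$, $0<\mu<2$. The function $g$ need only be bounded and non-zero almost everywhere, so Coulomb tails and sign-changing tails are included. For two operators with the same tail, we express the wave operator through the scattering operator and the generator of dilations, up to a compact term. We deduce Levinson's theorem for infinitely many bound states: the relative dimension of the two spaces of bound states is the winding number of the scattering matrix. Relative to the free dynamics, we show that a formula asked for by Inoue cannot hold, and we give the one which replaces it.
\end{abstract}

\section{Introduction}

Scattering theory compares two self-adjoint operators $H$ and $H'$ on a Hilbert space $\H$ by means of the \emph{wave operators}
$$
W_\pm\equiv W_\pm(H,H'):=\mathop{\text{s-lim}}_{t\to\pm\infty}\e^{itH}\e^{-itH'}P',
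$$
where $P'$ projects onto the absolutely continuous subspace $\H_\ac(H')$. They are called \emph{complete} if their range is $\H_\ac(H)$. The \emph{scattering operator} $S:=W_+^*W_-$ is then unitary on $\H_\ac(H')$, and its fibre at energy $\lambda$ is the \emph{scattering matrix} $S(\lambda)$.

\emph{Levinson's theorem} recovers from $S$ the number $N$ of bound states. For a rapidly decaying perturbation of the Dirichlet Laplacian on $\R_+$ one has $S(\lambda)=\e^{-2i\eta(\lambda)}$ and
\begin{equation}\label{classical}
\eta(\infty)-\eta(0)=\pi(N+\delta),\qquad \delta\in\{0,1/2\}.
\end{equation}
Kellendonk and Richard \cite{KR,R2} interpreted this as an index theorem. Modulo compact operators, $W_-$ is an explicit function of $S$ and of the generator of dilations, and its index is $-N$. Alexander and Rennie \cite{AR} developed this approach in higher dimensions for rapid decay. On the half-line, Inoue \cite{I} reached all potentials $O(x^{-\rho})$ with $\rho>2$. Inverse square tails are studied in \cite{IR,JNW}.

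For slower decay the relation \eqref{classical} loses its meaning. The phase shift diverges at zero energy \cite{Y2}, and an attractive tail creates infinitely many bound states. Inoue asked in \cite[Rem.~4.4]{I} whether a formula for $W_-$ and an index theorem survive for potentials $v(x)\sim v_0x^{-\mu}$ with $\mu<2$.

The purpose of this paper is to answer this question for homogeneous tails. Let $\H=L^2(\R^d)$ with $d\geq3$, let $0<\mu<2$, and let $g\in L^\infty(\S^{d-1})$ be real and non-zero almost everywhere. We set $V_g(x):=g(x/|x|)|x|^{-\mu}$, and call $g$ \emph{definite} if $g$ or $-g$ has a positive lower bound. Let $\V_g$ be the set of real potentials $V$ which are locally bounded on $\R^d\setminus\{0\}$, are $o(|x|^{-2})$ at the origin, and satisfy as $|x|\to\infty$
\begin{equation}\label{decay}
V(x)-V_g(x)=\begin{cases}
O(|x|^{-\rho})\ \text{for some}\ \rho>1+\mu/2&\text{if $g$ is definite},\\
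o(|x|^{-2})&\text{otherwise}.
\end{cases}
\end{equation}
For $V,V'\in\V_g$ we consider the form sums $H=-\Delta+V$ and $H'=-\Delta+V'$. A natural choice for $H'$ is $H_g:=-\Delta+V_g$, for instance the hydrogen Hamiltonian. All results also hold on the half-line with the Dirichlet condition: one takes $d=3$ and radial potentials, and restricts the proofs to radial functions.

Let $A:=-i(x\cdot\nabla+d/2)$, and let $\phi$ be any bounded Borel function on $\R$ with limits $0$ at $-\infty$ and $1$ at $+\infty$. The choice in \cite{I}, where $A$ has the opposite sign, corresponds to $\phi(A)=(i\e^{-\pi A}+1)^{-1}$. We write $\K$ for the compact operators.

\begin{theorem}\label{main}
For any $V,V'\in\V_g$ the wave operators $W_\pm(H,H')$ exist and are complete. The scattering matrix can be realized as a norm continuous function $[0,\infty]\to\one+\K$ with $S(\infty)=\one$. On $\H_\ac(H')$ one has
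\begin{equation}\label{formula}
W_-=\one+\phi(A)(S-\one)+K,
\end{equation}
where $K:\H_\ac(H')\to\H$ is compact.
\end{theorem}

No condition is imposed at zero energy. The corresponding Levinson theorem (Theorem \ref{levinson}) states that the subspaces $\H_\pp(H)$ and $\H_\pp(H')$ of bound states have a finite relative dimension $N(H,H')$ exactly when $-1\notin\sigma(S(0))$, and that $N(H,H')$ is then the winding number of $S(\cdot)$. Both subspaces are infinite dimensional as soon as $g<0$ on a set of positive measure. Theorem \ref{counting} turns this identity into an asymptotic formula for the eigenvalue counting functions.

The tail has to be included in $H'$. For the free dynamics, Inoue's question has a negative answer (Proposition \ref{negative}). Theorem \ref{explicit} gives the formula which holds instead, in terms of a classical action.

Note that for Coulomb tails, relations between zero-energy phases and eigenvalues go back to Seaton \cite{Se}, and a trace formula of this type is due to Kvitsinskii \cite{Kv}. The low-energy resolvent for tails of a fixed sign is studied in \cite{Y2,N,FS,IT}, and the associated scattering theory in \cite{DS,HT}. The exponent $1+\mu/2$ already appears in \cite{FS}. Pushnitski \cite{P} related the index of a pair of spectral projections to the spectral flow of $S(\cdot)$ at energies inside the continuous spectrum. Theorem \ref{levinson} is the counterpart of his result at a threshold where eigenvalues accumulate. To our knowledge, \eqref{formula} and the index theorem are new even for the Coulomb tail.

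The main difficulty is to control the resolvent at zero energy when $g$ has neither a sign nor any smoothness. We use a multiplier $h(A+i\mu/2)$, for which the contribution of $V_g$ cancels exactly. This is a variant of Soffer's observable $\tanh(A/R)$ \cite{So}, and the resulting uniform bound is close to those given by the weakly conjugate operator method \cite{R1,BM}. The same multiplier shows that zero-energy resonances do not occur.

The paper is organized as follows. Section 2 states the properties of the resolvent that we need. In Section 3 we derive the formulas for the wave operators and identify the remainder. Section 4 contains Levinson's theorem. The resolvent is analysed in Section 5, and the compactness of the remainders is proved in Section 6. The whole line and the plane, where Hardy's inequality fails, are not treated here.

\section{Preliminaries}

Scalar products are antilinear in the first argument, $\mathsf H^s$ denotes the Sobolev spaces, and $\<x\>=(1+|x|^2)^{1/2}$. By Hardy's inequality every $V\in\V_g$ is relatively form compact. Thus $H$ has form domain $\mathsf H^1$ and its negative spectrum is discrete.

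The map $u\mapsto\e^{dt/2}u(\e^t\,\cdot)$ identifies $\H$ with $L^2(\R\times\S^{d-1})$, in such a way that $|x|=\e^t$ and $A=-i\partial_t$. The unitary Fourier transform in $t$ is written $\hat u(\alpha)$. With
$$
L:=\bigl(-\Delta_{\S^{d-1}}+(d-2)^2/4\bigr)^{1/2}\geq1/2,\qquad\Lambda:=(A^2+L^2)^{1/2},
$$
one has $|x|(-\Delta)|x|=\Lambda^2$, and $\|\nabla\psi\|=\|\Lambda|x|^{-1}\psi\|$ on $\mathsf H^1$. By the Paley--Wiener theorem,
\begin{equation}\label{shift}
|x|^ck(A)\varphi=k(A+ic)|x|^c\varphi
\end{equation}
if $\varphi,|x|^c\varphi\in\H$ and $k$ is bounded and holomorphic near the strip between $\R$ and $\R+ic$.

We now choose the weights. Let $a:=1-\mu/2$. Set $\kappa:=|x|^a$ if $g$ is definite and $\kappa:=0$ otherwise, and put
$$
\omega:=1+\kappa^\beta,\qquad G_0:=\omega|x|^{-1},\qquad G:=\gamma G_0.
$$
Here $\beta\in(0,1/2)$ is so close to $1/2$ that $V-V_g$ and $V'-V_g$ are $o(G_0^2)$ at $0$ and at infinity. The radial function $\gamma\geq\min(|x|,|x|^{-1})$ is continuous, tends to zero at $0$ and at infinity, and is chosen so that $|V-V_g|+|V'-V_g|\leq CG^2$. Note that $G^{-1}\leq\<x\>^2$.

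Let $R_g(z):=(H_g-z)^{-1}$ and $\Q:=\{z\mid\re z\geq0,\ \im z\geq0\}$. The next statement is proved in Section 5.

\begin{proposition}\label{resolvent}
\begin{enumerate}
\item[(i)] $G_0R_g(z)G_0$ is uniformly bounded for $\re z\geq0$, $\im z\neq0$.
\item[(ii)] $T_g(z):=GR_g(z)G$ extends from $\im z>0$ to a norm continuous function $\Q\to\K$ which vanishes at infinity.
\item[(iii)] $\ker H$ is finite dimensional, and $\<x\>^n\ker H\subset\H$ for all $n$. If $P_0$ is the projection onto $\ker H$ and $w_V:=G^{-2}(V-V_g)-G^{-1}P_0G^{-1}$, then $\one+w_VT_g(z)$ is invertible for every $z\in\Q$.
\end{enumerate}
\end{proposition}

Passing from $H$ to $H-P_0=H_g+Gw_VG$ moves the eigenvalue $0$ to $-1$. It changes neither $\H_\ac(H)$, $\H_\pp(H)$ nor the wave operators. We therefore set $R(z):=(H-P_0-z)^{-1}$ and $T(z):=GR(z)G$, and use primes for the objects attached to $H'$. Since
\begin{equation}\label{second}
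R(z)G=R_g(z)G\bigl(\one+w_VT_g(z)\bigr)^{-1},
\end{equation}
$T$ also has property (ii). In particular $H$ is purely absolutely continuous on $\R_+$, and $\H=\H_\ac(H)\oplus\H_\pp(H)$.

\begin{lemma}\label{smooth}
For $\varphi\in\H$, the functions $\lambda\mapsto G_0R_g(\lambda\mp i\eps)\varphi$ converge in $L^2(\R_+;\H)$ as $\eps\downarrow0$, and the limits have norm at most $C\|\varphi\|$.
\end{lemma}

\begin{proof}
By (i), $\|G_0\one_I(H_g)\|^2\leq C|I|$ for every interval $I$ centred in $[0,\infty)$. So $\ker H_g=\{0\}$, and $G_0\one_{\R_+}(H_g)$ is $H_g$-smooth by Kato's theorem \cite[Thm.~XIII.25]{RS}. This settles the positive spectral part of $\varphi$. For $\varphi_j:=\one_{[-2^{j+1},-2^j)}(H_g)\varphi$, $j\in\mathbb Z$, we have
$$
\|G_0R_g(\lambda\mp i\eps)\varphi_j\|\leq C2^{j/2}(\lambda+2^j)^{-1}\|\varphi_j\|.
$$
By Schur's test the sum of these majorants has norm at most $C\|\varphi\|$ in $L^2(\R_+)$. Dominated convergence finishes the proof.
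\end{proof}

We denote the limit by $(X^g_\pm)^*\varphi$. Thus $X^g_\pm:L^2(\R_+;\H)\to\H$ is bounded, and
$$
X_\pm^gu=\int_0^\infty R_g(\lambda\pm i0)G_0u(\lambda)\,\d\lambda
$$
as a weak limit. By \eqref{second}, the same convergence holds for $R'$ with the weight $G$. The resulting operators are
\begin{equation}\label{Xprime}
X'_\pm=X^g_\pm\,\gamma\bigl(\one+w_{V'}T_g(\cdot\pm i0)\bigr)^{-1},
\end{equation}
where $T_g(\lambda+i0)=T_g(\lambda)$ and $T_g(\lambda-i0)=T_g(\lambda)^*$.

\section{Formula for the wave operator $W_-$}

The weight $G$ is locally smooth on $\R_+$ for both operators, so $W_\pm$ exist and are complete \cite[Thm.~XIII.31]{RS}. We set
$$
w:=w_V-w_{V'},\qquad M(z):=w-wT(z)w,\qquad Z(\lambda):=\bigl(\pi^{-1}\im T'(\lambda)\bigr)^{1/2}.
$$
Then $R=R'-R'GMGR'$, and $Z:[0,\infty]\to\K$ is continuous with $Z(\infty)=0$. By Stone's formula, the rule $\F f(H')Gk:=f(\cdot)Z(\cdot)k$ for $f\in C_{\rm c}(\R_+)$ and $k\in\H$ defines an isometry $\F:\H_\ac(H')\to L^2(\R_+;\H)$. It diagonalizes $H'$, and its range is the direct integral of the spaces $\overline{\operatorname{Ran}Z(\lambda)}$. We extend it by zero to $\H$. The spectral theorem gives
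\begin{equation}\label{jump}
X'_+-X'_-=2\pi i\F^*Z,\qquad P'X'_+=2\pi i\F^*Z\Pi,
\end{equation}
where
$$
[\Pi u](\lambda):=\frac1{2\pi i}\int_0^\infty\frac{u(\lambda')}{\lambda-\lambda'-i0}\,\d\lambda'.
$$

Let $\varphi\in\H_\ac(H')$ and $\psi\in\H$. Writing $W_-$ as an Abel limit and using Plancherel's theorem, we get
$$
\<\psi,W_-\varphi\>=\lim_{\eps\downarrow0}\frac\eps\pi\int_\R\<R(\lambda-i\eps)\psi,R'(\lambda-i\eps)\varphi\>\,\d\lambda.
$$
The part $\lambda<0$ tends to zero by the Schwarz inequality. In the other part we insert $R=R'-R'GMGR'$ and apply Lemma \ref{smooth}. The result is
\begin{equation}\label{stationary}
W_-=P'-X'_+MZ\F,\qquad P'W_-=\F^*(\one-2\pi iZ\Pi MZ)\F.
\end{equation}
As $t\to+\infty$, the operator $\e^{itH'}W_-\e^{-itH'}$ tends weakly to $S$, and $\e^{it\lambda}\Pi\e^{-it\lambda}$ tends strongly to $\one$. Hence $S=\F^*S(\cdot)\F$ with
\begin{equation}\label{Smatrix}
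S(\lambda)=\one-2\pi iZ(\lambda)M(\lambda)Z(\lambda).
\end{equation}
This function is unitary, has values in $\one+\K$, is continuous on $[0,\infty]$, and equals $\one$ at infinity. Its eigenvalues different from $1$ do not depend on $G$. For $\lambda=0$ this follows by continuity.

By \eqref{jump} we have $S-P'=-(X'_+-X'_-)MZ\F$. Comparing with \eqref{stationary}, we obtain \eqref{formula} with
\begin{equation}\label{K}
K=-\bigl\{(\one-\phi(A))X'_++\phi(A)X'_-\bigr\}MZ\F.
\end{equation}
The compactness of $K$ is proved in Section 6.

We turn to the free dynamics $H_0=-\Delta$. For $1<\mu<2$ the potential is of short range, so $\Omega_\pm:=W_\pm(H,H_0)$ exist and are complete \cite{Y3}. Let $S_0:=\Omega_+^*\Omega_-$. The formula asked for in \cite[Rem.~4.4]{I} would place $\Omega_-$ in the $C^*$-algebra $\mathcal E$ generated by the products $f_1(A)f_2(H_0)$ with $f_1\in C(\overline\R)$ and $f_2\in L^\infty(\R_+)$.

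\begin{proposition}\label{negative}
On the half-line, let $H=H_0+v$ with $v$ real and bounded, and $x^\mu v(x)\to v_0\neq0$ for some $\mu\in(1,2)$. Then $\operatorname{dist}(\Omega_-,\mathcal E)=1$.
\end{proposition}

\begin{proof}
Each $f_1$ is a uniform limit of functions with compactly supported Fourier transform, and $\e^{isA}$ translates $\ln H_0$. So for $X$ in a dense subset of $\mathcal E$ one has $\one_I(H_0)X\one_{I'}(H_0)=0$ whenever $\ln I$ and $\ln I'$ are far enough apart.

Choose $p>0$ and $p'=p+v_0>0$ with $|\ln(p/p')|$ as large as needed, and set $I=r^{-\mu}[p/2,2p]$, $I'=r^{-\mu}[p'/2,2p']$. For a normalized $\chi\in C_{\rm c}^\infty(\R)$ and $\ell=r^{1/2+\mu/4}$, put
$$
\varphi_r(x):=\ell^{-1/2}\chi\bigl((x-r)/\ell\bigr)\exp\bigl(i\sqrt p\,r^{-\mu/2}x\bigr).
$$
Since $r^{\mu/2}\ll\ell\ll r$, both $(r^\mu H_0-p)\varphi_r$ and $(r^\mu H-p')\varphi_r$ tend to zero as $r\to\infty$. By intertwining and completeness,
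$$
\|\one_I(H_0)\Omega_-\one_{I'}(H_0)\|=\|\one_I(H_0)\one_{I'}(H)\|\longrightarrow1.
$$
Hence $\|\Omega_--X\|\geq1$, while $\|\Omega_-\|=1$.
\end{proof}

To state the correct formula, let $g\neq0$ be constant and $1<\mu<2$. On the subspace $L=\nu$, the operator $H_0$ is diagonalized by the transform $\F_0$ with kernel $2^{-1/2}|x|^{1-d/2}\mathrm J_\nu(\sqrt\lambda|x|)$, where $\mathrm J_\nu$ is the Bessel function. Fix a sufficiently large constant $c$, and let $r=r(\alpha,\lambda)$ be the unique positive solution of
\begin{equation}\label{radius}
\lambda r^2-gr^{2-\mu}=\alpha^2+\nu^2+c.
\end{equation}
It is the radius of a classical orbit of energy $\lambda$ at the moment when $x\cdot\xi=\alpha$. Let $\Phi_\pm$ be the primitive of $\ln r$ with respect to $\alpha$ such that
$$
\Phi_\pm(\alpha,\lambda)=\alpha\ln\bigl(|\alpha|/\sqrt\lambda\bigr)-\alpha\pm\pi\nu/2+o(1)\qquad\text{as}\ \alpha\to\pm\infty.
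$$
We define $J_\pm$ on each subspace $L=\nu$ by
$$
\widehat{J_\pm\varphi}(\alpha):=\int_0^\infty j_\pm(\alpha,\lambda)[\F_0\varphi](\lambda)\,\d\lambda,\qquad j_\pm:=\frac{|\partial_\lambda\ln r|^{1/2}}{\sqrt{2\pi}}\,\e^{-i\Phi_\pm}.
$$

\begin{theorem}\label{explicit}
Let $g\neq0$ be constant, $1<\mu<2$, $V\in\V_g$ and $0<E<\infty$. On the range of $\one_{(0,E)}(H_0)$ the operators $J_\pm$ are bounded, and
$$
\Omega_-=\bigl(\one-\phi(A)\bigr)J_-+\phi(A)J_+S_0+K_0
$$
with $K_0$ compact.
\end{theorem}

The proof is given in Section 6. Replacing $J_\pm$ by $\one$ gives back the shape of the formula in \cite{I}.

\begin{remark}
For attractive tails, the exponent $1+\mu/2$ in \eqref{decay} is optimal. On the half-line take $V'=-(1+x)^{-\mu}$ and $V=V'-(1+x)^{-1-\mu/2}$. The Liouville--Green approximation is uniform in $\lambda>0$, and gives
$$
-\eta(\lambda)=\int_0^\infty\bigl(\sqrt{\lambda-V}-\sqrt{\lambda-V'}\bigr)\d x+O(1).
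$$
This diverges logarithmically as $\lambda\downarrow0$, so $S(\lambda)$ has no limit.
\end{remark}

\section{Topological version of Levinson's theorem}

Following \cite{ASS}, we say that $\H_\pp(H)$ and $\H_\pp(H')$ form a \emph{Fredholm pair} if the orthogonal projection from the first to the second is a Fredholm operator. Its index
$$
N(H,H'):=\dim\bigl(\H_\pp(H)\cap\H_\ac(H')\bigr)-\dim\bigl(\H_\pp(H')\cap\H_\ac(H)\bigr)
$$
is their relative dimension. It is the difference of the numbers of bound states when these are finite. Passing to orthogonal complements preserves the Fredholm property and changes the sign of the index.

Let $\Gamma$ be the loop which follows $S(\lambda)$ from $\lambda=\infty$ to $\lambda=0$, and then returns to $\one$ along the segment $\one+s(S(0)-\one)$, $s\in[0,1]$. It consists of invertible operators if and only if $-1\notin\sigma(S(0))$. In that case $\wn(\Gamma)$ denotes the winding number of the determinant of any close approximation of $\Gamma$ by a loop of the form $\one+{}$finite rank. It counts the eigenvalues of $S(\lambda)$ which cross $-1$ counterclockwise as $\lambda$ decreases, minus those which cross clockwise.

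\begin{theorem}[Levinson's theorem]\label{levinson}
Let $V,V'\in\V_g$. Then $\H_\pp(H)$ and $\H_\pp(H')$ form a Fredholm pair if and only if $-1\notin\sigma(S(0))$, and in that case
$$
N(H,H')=\wn(\Gamma).
$$
\end{theorem}

\begin{proof}
Since $W_-$ maps $\H_\ac(H')$ unitarily onto $\H_\ac(H)$, the pair is Fredholm exactly when $P'W_-$ is Fredholm on $\H_\ac(H')$. The index of $P'W_-$ is then $-N(H,H')$. By \eqref{stationary} we may consider instead
$$
\mathbb W:=\one-2\pi iZ\Pi MZ\qquad\text{on}\ L^2(\R_+;\H),
$$
which is the identity on the orthogonal complement of the range of $\F$.

As in \cite{RT}, we pass to the variable $y=\ln\lambda$. Applying $\Pi$ to $\lambda^{-1/2+i\tau}$ shows that $\Pi=(1+\e^{2\pi D})^{-1}$ with $D=-i\partial_y$. Let $\mathcal E_\square$ be the $C^*$-algebra generated by the products $f_1(D)f_2(y)$ with $f_1,f_2\in C(\overline\R)$, and let $\square$ be the boundary of $\overline\R\times\overline\R$. Recall that the quotient of $\mathcal E_\square\otimes\K$ by the compact operators is $C(\square;\K)$, the image of an element being its symbol restricted to $\square$. An element of $\one+\mathcal E_\square\otimes\K$ is Fredholm if and only if this symbol is invertible. By the Gohberg--Krein theorem, its index is then minus the winding number of the symbol, where the edge $\tau=-\infty$ is traversed with $y$ decreasing; see \cite{R2}.

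The functions $Z$ and $MZ$ belong to $C(\overline\R;\K)$. Hence $\mathbb W\in\one+\mathcal E_\square\otimes\K$, and by \eqref{Smatrix} its symbol is
$$
\one+(1+\e^{2\pi\tau})^{-1}\bigl(S(\e^y)-\one\bigr),\qquad(\tau,y)\in\square.
$$
It equals $S(\e^y)$ on the edge $\tau=-\infty$, describes the segment on the edge $y=-\infty$, and equals $\one$ on the other two edges. This is the loop $\Gamma$.
\end{proof}

On the half-line, the theorem is exactly \eqref{classical}, with $N=N(H,H')$ and with $\delta\in(-1/2,1/2)$ determined by $S(0)=\e^{2\pi i\delta}$.

\begin{remark}
If $g\geq0$ and $H'=H_g$, then $P'=\one$ and $\mathbb W$ is an isometry. Its symbol at $(0,-\infty)$ is then an isometry too, which forces $S(0)=\one$. Thus $H$ has finitely many bound states, and their number is the winding number of $S(\cdot)$, with no correction term.
\end{remark}

The relative dimension can also be read off from the eigenvalues. For $E>0$, let $n(E)$ be the number of eigenvalues of $H$ in $(-\infty,-E)\cup\{0\}$, with multiplicity, and define $n'(E)$ in the same way.

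\begin{theorem}\label{counting}
Let $d=3$ and $V,V'\in\V_g$. Suppose that $V'=O(|x|^{-1})$ at the origin, that $|V-V'|\leq C\<x\>^{-8}$, and that $-1\notin\sigma(S(0))$. If $\e^{i\theta_j}$, $|\theta_j|<\pi$, are the eigenvalues of $S(0)$, then $\sum|\theta_j|<\infty$ and
$$
\lim_{\eps\downarrow0}\frac2\pi\int_0^\infty\frac{\eps\,\bigl(n(E)-n'(E)\bigr)}{E^2+\eps^2}\,\d E=N(H,H')+\frac1{2\pi}\sum_j\theta_j.
$$
\end{theorem}

\begin{proof}
Let $G_1:=\<x\>^{-4}\leq G$. The operators $H-P_0$ and $H'-P_0'$ differ by $G_1wG_1$ with a new bounded $w$, so we may use $G_1$ in place of $G$ in \eqref{Smatrix}. For $z\in\Q$ put $B(z):=\im T'(z)$ and $S(z):=\one-2iB^{1/2}MB^{1/2}$.

If $\im z>0$ and $\psi=(\im z)^{1/2}R'(z)\varphi$, the bound on $GR'(z)G$ gives $\|\<x\>^{-2}\psi\|\leq C\|\varphi\|$. For bounded $z$, the equation for $\psi$ and Hardy's inequality give the same bound for $\<x\>^{-2}\psi$ in $\mathsf H^2$. The operator $\<x\>^{-2}(1-\Delta)^{-1}$ lies in the Schatten class $\mathfrak S_{7/4}$ \cite[Thm.~4.5]{Si}. So $B$ is locally bounded in $\mathfrak S_{7/8}$, and being norm continuous, it is continuous in trace norm on $\Q$.

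The resolvents differ by a trace class operator. Let $\xi\in L^1(\R,\<E\>^{-2}\d E)$ be the spectral shift function which vanishes near $-\infty$, so that $\xi(-E)=n'(E)-n(E)$ for almost every $E\in(0,1)$. For $\im z>0$ let $U:=\one+2i(\im z)R(z)$, and define $U'$ likewise. Cyclicity of the determinant and Krein's formula \cite[Ch.~8]{Y1} give
$$
\det S(z)=\det(U'^{-1}U)=\e^{i\Theta(z)},\qquad\Theta(z):=-2\int_\R\frac{\im z}{|E-z|^2}\,\xi(E)\,\d E.
$$
Hence $\Theta$ extends continuously to $\Q$, and $\Theta=-2\pi\xi$ almost everywhere on $\R_+$.

For large $|z|$ the operator $S(z)$ is close to $\one$, and $\Theta(z)=\Tr\arg S(z)$ with the principal argument. Indeed, for non-real $z$ the two sides agree modulo $2\pi$. If $w$ is replaced by $sw$, they are continuous in $s\in[0,1]$ and vanish at $s=0$. Following $\Gamma$ we conclude that $\Theta(0)=2\pi\wn(\Gamma)+\sum\theta_j$. On the other hand, splitting the integral at $E=0$ gives
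$$
\Theta(i\eps)=2\int_0^\infty\frac{\eps\,(n(E)-n'(E))}{E^2+\eps^2}\,\d E+\frac12\Theta(0)+o(1).
$$
Since $\Theta(i\eps)\to\Theta(0)$, the claim follows from Theorem \ref{levinson}.
\end{proof}

\section{Analysis of the resolvent}

This section contains the proof of Proposition \ref{resolvent}. If $g$ is definite, we fix $b\in(0,1)$ such that $(\mu/2-b)g>0$. Otherwise we set $b:=\mu/2$. For $n\geq8$ let
$$
h_n(\alpha):=n\arctan(\alpha/n),\quad k_n(\alpha):=h_n\bigl(\alpha-i(1-b)\bigr),\quad p_n(\alpha):=n(n^2+\alpha^2)^{-1/2}.
$$
For real $\alpha$ and $|y|\leq2$, the quantities $\re h_n'(\alpha+iy)$ and $p_n(\alpha)^2$ are comparable, uniformly in $n$. Hence
\begin{equation}\label{h}
y^{-1}\im h_n(\alpha+iy)\asymp p_n(\alpha)^2,\qquad|h_n(\alpha+iy)|\leq C\min(n,\<\alpha\>).
\end{equation}
For $\lambda\geq0$ we set $\kappa_\lambda:=\kappa+\sqrt\lambda|x|$ and
$$
Q_n(u):=\|\Lambda p_n(A)u\|^2+\|\kappa_\lambda p_n(A)^2u\|^2\in[0,\infty].
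$$
This functional is weakly lower semicontinuous on $\H$, and
\begin{equation}\label{Q}
\|u\|^2\leq CQ_8(u),\quad\|k_n(A)u\|^2\leq CQ_n(u),\quad\|\one_{\{\kappa_\lambda\geq n\}}u\|^2\leq Cn^{-2}Q_n(u).
\end{equation}
For the last bound, write $u=p_n^2u+(1-p_n^2)u$ and use $1-p_n^2\leq|\alpha|p_n/n$. By \eqref{shift} we also have
\begin{equation}\label{kn}
\|(1+\kappa^s)k_n(A)u\|\leq Cn\|(1+\kappa^s)u\|,\qquad0<s\leq1.
\end{equation}

\begin{lemma}\label{multiplier}
Let $z=\lambda+i\eps$ with $\lambda\geq0$ and $\eps\neq0$. Let $\omega^{-1}F\in\H$ and $u:=|x|^{-1}R_g(z)|x|^{-1}F$. Then, with $C$ independent of $n$ and $z$,
\begin{equation}\label{key}
Q_n(u)\leq C|\<k_n(A)u,F\>|+Cn|\im\<u,F\>|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi:=|x|u\in\mathsf H^1$ and $v:=|x|^{-\mu/2}\psi$. We test the equation $(H_g-z)\psi=|x|^{-1}F$ with $h_n(A+ib)\psi$. By \eqref{shift} this function equals $|x|k_n(A)u$, so it belongs to $\mathsf H^1$. Write $m_y:=\im h_n(A+iy)$. Using \eqref{shift} in each term and taking imaginary parts, we find
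\begin{multline*}
\<\Lambda u,m_{1-b}\Lambda u\>+\<v,g\,m_{\mu/2-b}\,v\>+\lambda\<\psi,m_b\psi\>\\
=\im\<k_n(A)u,F\>+\eps\<\psi,\re h_n(A+ib)\psi\>.
\end{multline*}
The term containing $g$ vanishes if $b=\mu/2$, and is positive in the definite case. By \eqref{h}, the left side dominates
$$
\|\Lambda p_n(A)u\|^2+\|p_n(A)\kappa u\|^2+\lambda\|p_n(A)\psi\|^2,
$$
and this dominates $Q_n(u)$ by \eqref{shift} applied to $p_n^2$. Finally, $\eps\|\psi\|^2=-\im\<u,F\>$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}(i)]
By \eqref{kn} and \eqref{key}, $Q_n(u)\leq Cn\|\omega u\|\|\omega^{-1}F\|$. Summing over $n=8,16,32,\ldots$ and using \eqref{Q}, we get
$$
\|\omega u\|^2\leq C\|u\|^2+C\sum_nn^{2\beta}\|\one_{\{\kappa\geq n\}}u\|^2\leq C\|\omega u\|\|\omega^{-1}F\|,
$$
because $2\beta<1$. Thus
\begin{equation}\label{uniform}
\|\omega u\|^2+n^{-1}Q_n(u)\leq C\|\omega^{-1}F\|^2.\qedhere
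\end{equation}
\end{proof}

Let $\D$ be the linear span of the functions $\e^{-(t-s)^2}\otimes\chi$ on $\R\times\S^{d-1}$, with $s\in\R$ and $\chi\in L^2(\S^{d-1})$. The space $G_0^{-1}\D$ is dense in $\H$, by uniqueness for the two-sided Laplace transform. The next lemma is a radiation condition, obtained by complex scaling.

\begin{lemma}\label{radiation}
There is $\delta>0$ such that for $f\in\D$ and $z\in\Q$ with $\im z>0$,
$$
\|\e^{-A/2}R_g(z)f\|^2+\|\e^{A/2}R_g(\bar z)f\|^2\leq C_f|z|^{\delta-1}.
$$
\end{lemma}

\begin{proof}
Complex conjugation exchanges the two terms, so we treat the first. The operators $H_g(s):=\e^{isA}H_g\e^{-isA}=-\e^{-2s}\Delta+\e^{-\mu s}V_g$ extend to an analytic family of sectorial forms on $\mathsf H^1$ for $|\im s|<\pi/4$. For $0\leq\theta\leq1/2$,
$$
-\im\bigl(\e^{i\mu\theta}\<\varphi,(H_g(i\theta)-z)\varphi\>\bigr)=\sin(2a\theta)\|\nabla\varphi\|^2+|z|\sin(\mu\theta+\arg z)\|\varphi\|^2.
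$$
So $z$ stays in the resolvent set of $H_g(i\theta)$. By analytic continuation, $\varphi:=\e^{-A/2}R_g(z)f$ exists and solves $(H_g(i/2)-z)\varphi=\e^{-A/2}f$. The right side is again a combination of Gaussians in $t$.

We test this equation with $\zeta^2\varphi$, where $\zeta:=\min(\<x\>^\delta,n)$, and take the same imaginary part. Hardy's inequality gives $\|\varphi\nabla\zeta\|\leq2\delta\|\nabla(\zeta\varphi)\|$. For small $\delta$ we therefore obtain
$$
\|\nabla(\zeta\varphi)\|^2+|z|\|\zeta\varphi\|^2\leq C_f\||x|^{-1}\zeta\varphi\|.
$$
Using Hardy's inequality again and letting $n\to\infty$ gives $\||x|^{\delta-1}\varphi\|^2+|z|\||x|^\delta\varphi\|^2\leq C_f$. It remains to note that $|z|^{1-\delta}\leq|x|^{2\delta-2}+|z||x|^{2\delta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}(ii)]
For $f,f'\in\D$, the derivative of $\<f',R_g(z)f\>$ is
$$
\<\e^{A/2}R_g(\bar z)f',\e^{-A/2}R_g(z)f\>=O(|z|^{\delta-1}).
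$$
Together with (i), this shows that $G_0R_g(z)G_0$ extends weakly continuously to $\Q$. By (i) it suffices to prove (ii) when $\gamma$ has compact support in $\R^d\setminus\{0\}$. For bounded $z$, interior elliptic estimates then show that $T_g(z)$ and $T_g(z)^*$ map the unit ball into a fixed compact set. So these operators are compact, and weak continuity implies norm continuity.

If $\re z=\lambda$ is large, then $\kappa_\lambda\geq n$ on the support of $\gamma$ with $n\asymp\sqrt\lambda$. Hence $\|T_g(z)\|=O(\lambda^{-1/4})$ by \eqref{Q} and \eqref{uniform}. The decay as $\im z\to\infty$ is obvious.
\end{proof}

The hypothesis $g\neq0$ almost everywhere is used only through the following lemma.

\begin{lemma}\label{rapid}
Suppose that $u,\Lambda u,\kappa u\in\H$ and that $\psi=|x|u$ solves $(-\Delta+V)\psi=0$ on $\R^d\setminus\{0\}$. Then $\<x\>^n\psi\in\H$ for all $n$, and $\psi\in\ker H$.
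\end{lemma}

\begin{proof}
On the cylinder the equation reads $\mathcal Pu=-qu$. Here $\mathcal P:=\Lambda^2+\e^{2at}g$, and $q:=|x|^2(V-V_g)$ is $o(1+\kappa)$ as $t\to\infty$. For $v\in\mathsf H^2$ with compact support in $t$, integration by parts gives
\begin{align*}
\re\<\partial_tv+(1-b)v,\mathcal Pv\>&=(1-b)\|\Lambda v\|^2+(\mu/2-b)\<\e^{at}v,g\e^{at}v\>\\
&\geq C^{-1}\bigl(\|\Lambda v\|^2+\|\kappa v\|^2\bigr).
\end{align*}
Let $\chi$ be smooth and non-decreasing, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Take $v:=\chi(t-s)u$. Then $\mathcal Pv=-qv-2\chi'\partial_tu-\chi''u\in\H$, and the inequality extends to $v$ by a cut-off at $t=\infty$. For large $s$ the term with $q$ is absorbed, and the term $-2\chi\chi'|\partial_tu|^2$ has a favourable sign. With $\Sigma_s:=(s,s+1)\times\S^{d-1}$ we are left with
\begin{equation}\label{hole}
\|u\|^2_{\mathsf H^1(t>s+1)}\leq C\|u\|_{L^2(\Sigma_s)}\|u\|_{\mathsf H^1(\Sigma_s)}.
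\end{equation}

We claim that $\|u\|_{L^2(\Sigma_s)}\leq o(1)\|u\|_{\mathsf H^1(\Sigma_s)}$ as $s\to\infty$. Otherwise, by Rellich's theorem, a sequence of translates $u_j$ of $u$ by $s_j\to\infty$, normalized in $\mathsf H^1(\Sigma_0)$, converges in $L^2(\Sigma_0)$ to some $u_\infty\neq0$. These translates satisfy
$$
\e^{2at}gu_j=-\e^{-2as_j}\bigl(\Lambda^2+q(\cdot+s_j)\bigr)u_j,
$$
and the right side tends to zero in the sense of distributions. So $gu_\infty=0$, a contradiction.

Now \eqref{hole} gives $\|u\|_{\mathsf H^1(t>s+1)}\leq o(1)\|u\|_{\mathsf H^1(t>s)}$. Thus $u$ decays faster than any exponential in $t$. Finally $\psi\in\mathsf H^1$, and $\psi\in\ker H$ because $C_{\rm c}^\infty(\R^d\setminus\{0\})$ is dense in $\mathsf H^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}(iii)]
Put $V_1:=V-V_g$. Every $e\in\ker H$ decays rapidly by Lemma \ref{rapid}. Letting $\eps\downarrow0$ in $Ge=-T_g(i\eps)(G^{-1}V_1e+i\eps G^{-1}e)$ shows that $Ge\in\ker(\one+T_g(0)G^{-2}V_1)$. This space is finite dimensional, and so $w_V$ is bounded.

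Since $T_g(z)$ is compact, it remains to prove that $k+w_VT_g(z)k=0$ implies $k=0$. For non-real $z$ this follows from the self-adjointness of $H-P_0$. Let $z=\lambda\geq0$, and put
$$
F:=|x|Gk,\qquad\psi_\eps:=R_g(\lambda+i\eps)Gk.
$$
By (i) and (ii), $G_0\psi_\eps$ converges weakly to some $G_0\psi$, and $G\psi=T_g(\lambda)k$. Thus $u:=|x|^{-1}\psi$ satisfies $\omega u\in\H$, and $Gk=-V_1\psi+P_0\psi$. For $e\in\ker H$, the identity $\<(H_g-\lambda+i\eps)e,\psi_\eps\>=\<e,Gk\>$ gives $(1+\lambda)\<e,\psi\>=0$ in the limit. Hence $P_0\psi=0$. Consequently $|F|\leq C\omega^2|u|$, and $(-\Delta+V-\lambda)\psi=0$ away from the origin.

The number $\<u,F\>=-\<G\psi,w_VG\psi\>$ is real. So \eqref{key}, \eqref{kn} and lower semicontinuity yield
\begin{equation}\label{limit}
Q_n(u)\leq C|\<k_n(A)u,F\>|<\infty.
\end{equation}

We show next that $F\in\H$. This is clear if $\kappa=0$. In the definite case, suppose that $\kappa^su\in\H$ for some $s\in[\beta,2\beta)$, which is true for $s=\beta$. We split $F$ in \eqref{limit} into its parts on $\{\kappa<n\}$ and on $\{\kappa\geq n\}$. Using \eqref{Q} for the first and \eqref{kn} for the second, we get
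$$
Q_n(u)\leq Cn^{2\beta-s}Q_n(u)^{1/2}+Cn^{1+2\beta-2s}.
$$
Hence $Q_n(u)\leq Cn^{1+2\beta-2s}$, and $\|\one_{\{\kappa\geq n\}}u\|\leq Cn^{-s-(1/2-\beta)}$ by \eqref{Q}. So $s$ can be increased by $(1/2-\beta)/2$. After finitely many steps we reach $\kappa^{2\beta}u\in\H$, which gives $F\in\H$.

Now \eqref{limit} and \eqref{Q} imply $Q_n(u)\leq C\|F\|^2$. Letting $n\to\infty$ we obtain $\Lambda u,\kappa_\lambda u\in\H$. If $\lambda=0$, Lemma \ref{rapid} gives $\psi\in\ker H$, and thus $\psi=P_0\psi=0$. If $\lambda>0$, then $\psi\in\mathsf H^1$. Since $V_1=o(|x|^{-1})$, and $V_g$ and $x\cdot\nabla V_g$ tend to zero at infinity, the Kato--Agmon--Simon theorem \cite[Thm.~XIII.58]{RS} shows that $\psi$ vanishes for large $|x|$. By unique continuation, $\psi=0$. In both cases $k=-w_VG\psi=0$.
\end{proof}

\section{Analysis of the remainder terms}

Both remainders are handled by the following lemma.

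\begin{lemma}\label{compact}
Let $\mathfrak h$ be a Hilbert space, and let $Y$ be a norm continuous function on $[0,\infty)$, vanishing at infinity, whose values are compact operators $\mathfrak h\to\H$. Then $(\one-\phi(A))X^g_+Y$ and $\phi(A)X^g_-Y$ are compact from $L^2(\R_+;\mathfrak h)$ to $\H$.
\end{lemma}

\begin{proof}
We treat the first operator, the second being symmetric. By uniform approximation we may assume that $1-\phi$ vanishes near $+\infty$, and that $Y(\lambda)=\chi(\lambda)\<e,\cdot\>G_0^{-1}f$ with $\chi\in C_{\rm c}([0,\infty))$, $e\in\mathfrak h$ and $f\in\D$. Then $|1-\phi(\alpha)|\leq C\e^{-\alpha/2}$. Before the limit $\eps\downarrow0$ is taken, the squared Hilbert--Schmidt norm of the operator is at most
$$
C\int_0^\infty|\chi(\lambda)|^2\|\e^{-A/2}R_g(\lambda+i\eps)f\|^2\,\d\lambda\leq C\int_0^\infty|\chi(\lambda)|^2\lambda^{\delta-1}\,\d\lambda,
$$
by Lemma \ref{radiation}. The weak limit is therefore Hilbert--Schmidt.
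\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the compactness of \eqref{K} is left. By \eqref{Xprime} it follows from Lemma \ref{compact}, applied to $Y=\gamma(\one+w_{V'}T_g(\cdot\pm i0))^{-1}MZ$.
\end{proof}

For Theorem \ref{explicit} we show that $j_\pm$ solves the Schr\"odinger equation approximately. Put $\tau:=\ln r$ and $U(\tau):=\lambda\e^{2\tau}-g\e^{2a\tau}$, and let
$$
j:=(2\pi)^{-1/2}\e^\tau U'(\tau)^{-1/2}\exp\Bigl(-i\int_0^\alpha\tau\Bigr).
$$
Then $j_\pm=j\e^{i\vartheta_\pm}$, where $\vartheta_\pm$ is real and depends only on $\lambda$ and $\nu$. In the variable $\alpha$, the operator $|x|(H_g-\lambda)$ transforms $j$ into
$$
f(\alpha,\lambda):=(\alpha^2+\nu^2)j(\alpha-i)+g\,j\bigl(\alpha+i(1-\mu)\bigr)-\lambda j(\alpha+i).
$$

\begin{lemma}\label{wkb}
For large $c$, the function $j$ is holomorphic in $|\im\alpha|<2$, and $\|f(\cdot,\lambda)\|^2_{L^2(\R)}\leq C/\nu$ uniformly in $\lambda>0$. The map $\lambda\mapsto f(\cdot,\lambda)\in L^2(\R)$ is continuous and has a limit at $\lambda=0$.
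\end{lemma}

\begin{proof}
For real $\alpha$ and either sign of $g$, \eqref{radius} gives
$$
u_0:=U'(\tau)\asymp\lambda\e^{2\tau}+|g|\e^{2a\tau}\geq\alpha^2+\nu^2+c.
$$
The entire functions $s\mapsto(U(\tau+s)-U(\tau))/u_0$ form a locally bounded family, with derivative $1$ at $s=0$. They are thus invertible on a fixed disc. It follows that $\tau$ and $\ln U'(\tau)$ extend holomorphically, with bounded oscillation, to a disc about $\alpha$ of radius comparable to $\sqrt{u_0}$. For large $c$ these discs cover the strip. By Cauchy's estimates, the derivatives of order $l$ of these two functions are $O(u_0^{-l/2})$. For $0\leq m\leq2$, Taylor's formula then gives
$$
j\bigl(\alpha+i(m-1)\bigr)=j(\alpha)\e^{(m-1)\tau}\Bigl\{1+i\partial_\alpha\tau\Bigl(\frac{m^2-1}2-(m-1)\frac{U''}{2U'}\Bigr)+O(u_0^{-1})\Bigr\}.
$$
We use this for $m=0,2a,2$, with the coefficients $c_0=U$, $c_{2a}=g\e^{2a\tau}$ and $c_2=-\lambda\e^{2\tau}$. They are $O(u_0)$ and satisfy
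$$
\sum c_m=0,\qquad\sum mc_m=-U',\qquad\sum m^2c_m=-U''.
$$
So the two leading orders cancel. Since $\alpha^2+\nu^2=U-c$, we obtain
$$
|f|\leq C|j|\e^{-\tau}\leq Cu_0^{-1/2}\leq C(\alpha^2+\nu^2)^{-1/2}.
$$
The remaining claims follow by dominated convergence. As $\lambda\downarrow0$, the function $\tau$ converges if $g<0$, while $u_0\to\infty$ if $g>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $\varphi$ lie in a subspace $L=\nu$, with $\F_0\varphi$ smooth and compactly supported in $(0,E)$. For $\lambda$ in a compact subset of $\R_+$, the function $\tau-\frac12\ln((\alpha^2+\nu^2+c)/\lambda)$ and all its $\lambda$-derivatives are $O(\<\alpha\>^{-\mu})$ in the strip. Integrating by parts against the factor $\lambda^{i\alpha/2}$ in $j$, we see that $\widehat{J_\pm\varphi}$ decays rapidly in $|\im\alpha|\leq1$. Hence $J_\pm\varphi\in\mathsf H^1$ and
\begin{equation}\label{cook}
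(H_gJ_\pm-J_\pm H_0)\varphi=\int_0^\infty G_0Y(\lambda)\e^{i\vartheta_\pm}[\F_0\varphi](\lambda)\,\d\lambda.
\end{equation}
Here $Y(\lambda):L^2(\S^{d-1})\to\H$ sends a spherical harmonic $\chi$ with $L\chi=\nu\chi$ to $\omega^{-1}\check f(\cdot,\lambda)\otimes\chi$, where $\check f$ is the inverse Fourier transform of $f$ in $\alpha$. By Lemma \ref{wkb}, $Y$ is compact and norm continuous on $[0,\infty)$. We cut it off continuously for $\lambda>E$.

In the variable $\alpha$, the operator $\F_0^*$ has the kernel
$$
j_0(\alpha,\lambda)=\frac{(\sqrt\lambda/2)^{i\alpha}}{\sqrt{4\pi\lambda}}\,\frac{\Gamma((\nu+1-i\alpha)/2)}{\Gamma((\nu+1+i\alpha)/2)}.
$$
By Stirling's formula and the normalization of $\Phi_\pm$, the function $j_\pm/j_0-1$ tends to zero as $\alpha\to\pm\infty$. Since $\mu>1$, its $\lambda$-derivatives are bounded uniformly in $\alpha\in\R$, locally in $\lambda$. After a smooth cut-off in $\lambda$, we expand it in a Fourier series in that variable. The coefficients $b_l(\alpha)$ satisfy $\sum_l\|b_l\|_\infty<\infty$ and vanish as $\alpha\to\pm\infty$. Because $\e^{itH_0}A\e^{-itH_0}=A+2tH_0$, each $b_l(A)\e^{-itH_0}$ tends strongly to zero as $t\to\pm\infty$. Therefore $(J_\pm-\one)\e^{-itH_0}\varphi\to0$.

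Write $\Omega_\pm^g:=W_\pm(H_g,H_0)$. We have shown that $\Omega^g_\pm\varphi$ is the limit of $\e^{itH_g}J_\pm\e^{-itH_0}\varphi$. Computing it as an Abel limit with \eqref{cook}, we find
$$
\Omega^g_\pm\varphi=J_\pm\varphi-X^g_\mp Y\e^{i\vartheta_\pm}\F_0\varphi.
$$
Thus $J_\pm$ are bounded on the range of $\one_{(0,E)}(H_0)$. On this range, $(\one-\phi(A))(\Omega^g_--J_-)$ and $\phi(A)(\Omega_+^g-J_+)$ are compact by Lemma \ref{compact}.

Finally, $\Omega_\pm=W_\pm(H,H_g)\Omega^g_\pm$ by the chain rule. By \eqref{stationary} and Lemma \ref{compact}, the operator $(\one-\phi(A))(\Omega_--\Omega^g_-)$ is compact. Complex conjugation gives the same for $\phi(A)(\Omega_+-\Omega^g_+)$. Since $S_0$ commutes with $H_0$, the theorem follows from the identity
$$
\Omega_-=(\one-\phi(A))\Omega_-+\phi(A)\Omega_+S_0.\qedhere
$$
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{levinson} remain true for an arbitrary real $g\in L^\infty(\S^{d-1})$, provided that neither $H$ nor $H'$ has a non-zero solution at energy $0$ with $\nabla\psi$ and $|x|^{-1}\psi$ square integrable. Under this assumption Lemma \ref{rapid} is not needed, and the rest of the proof is unchanged.
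\end{remark}

\end{document}
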